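\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\En}{\mathcal{E}}

\title{Electrical Flows without Centering:\\ A Short Proof of the $\tO(m^{10/7})$ Maximum Flow Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M\k{a}dry's theorem that a maximum $s$-$t$ flow and a minimum $s$-$t$ cut in a directed graph with $m$ unit-capacity arcs can be found in $\tO(m^{10/7})$ time.\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in $m$.} Beyond textbook facts on flows, the only result we import is a nearly-linear-time Laplacian solver.

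The algorithm repeats one step $K=O(m^{3/7}\log m)$ times. It adds an electrical flow, scaled so that its congestion vector $\rho$ has $\ell_3$-norm $\frac12$, and it multiplies the dual variable of each residual arc $a$ by $1+\rho_a+K\rho_a^4$. The quartic term replaces both the centering steps and the separate perturbation steps of earlier algorithms. The analysis has no centrality condition and no preconditioning, and it consists of four short lemmas.
\end{abstract}

\section{Introduction}

The unit-capacity maximum flow problem asks for the largest number of arc-disjoint $s$-$t$ paths in a directed graph with $n$ vertices and $m$ arcs. Karzanov \cite{Kar73} and Even and Tarjan \cite{ET75} solved it in $O(m\min\{m^{1/2},n^{2/3}\})$ time. On sparse graphs this was first improved by M\k{a}dry \cite{Mad13}, whose algorithm runs in $\tO(m^{10/7})$ time. He combined interior-point methods driven by Laplacian solvers, as in Daitch and Spielman \cite{DS08}, with the energy argument that Christiano et al.\ \cite{CKMST11} had devised for approximate undirected flows.

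That proof is long. M\k{a}dry \cite{Mad16} later found a considerably simpler one, which is the work closest to ours, and Cohen et al.\ \cite{CMSV17} extended the bound to minimum-cost flows. All three algorithms keep a primal-dual pair close to a central path and restore this closeness after each advance. All three also interrupt the advance with steps of another kind, which perturb the congested arcs.

Faster algorithms have followed, built on stronger primitives. Liu and Sidford \cite{LS20a,LS20b} and Kathuria \cite{Kat20} reached $m^{11/8+o(1)}$ and then $m^{4/3+o(1)}$ time using the $\ell_2$-$\ell_p$ flow solver of \cite{KPSW19}. Chen et al.\ \cite{CKLPPS22} reached $m^{1+o(1)}$ time using dynamic graph data structures. Their result has recently been simplified by Kyng et al.\ \cite{KMPS26}, who build on a dynamic distance oracle, and by Li and Wice \cite{LW26}. The latter give a brief reduction to the dynamic min-ratio cut data structure of \cite{BCK24} and the algorithm for balanced graphs of \cite{EMPS16}. In each of these proofs, much of the work lies inside the primitive.

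\paragraph{Bipartite matching.} Maximum bipartite matching reduces to unit-capacity flow in linear time, so the bounds above apply to it as well. In particular, \cite{Mad13} was the first to beat the $O(m\sqrt n)$ bound of \cite{HK73,Kar73} on sparse graphs.

\subsection{Our Contribution}

We reprove the main theorem of \cite{Mad13}.

\begin{theorem}\label{thm:main}
Given a directed graph with $m$ unit-capacity arcs and two vertices $s\ne t$, an integral maximum $s$-$t$ flow and a minimum $s$-$t$ cut can be computed in $\tO(m^{10/7})$ time.
\end{theorem}

\begin{corollary}
A maximum matching in a bipartite graph with $m$ edges can be computed in $\tO(m^{10/7})$ time.
\end{corollary}

As in \cite{Mad13}, arithmetic operations have unit cost and the Laplacian solver is randomized. The output is always correct, and the time bound holds with high probability.

Our proof uses the same primitive as \cite{Mad13,Mad16}, and no lemma from either paper. Compared with \cite{Mad16}, it removes the following components, each with its analysis:
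\begin{itemize}\itemsep0pt
\item the primal-dual coupling invariant and the step that restores it;
\item the boosting operation, and with it the distinction between two kinds of iterations;
\item the preconditioning argument;
\item the binary search for the flow value and the accompanying infeasibility certificate.
\end{itemize}
What remains is a four-line loop on a fixed graph. We include full proofs for the initialization, the rounding, and the effect of solver error.

\subsection{Our Approach}

Each residual arc $a$ has a residual capacity $x_a$, a dual variable $z_a$, and a resistance $z_a/x_a$. Adding an electrical flow multiplies $x_a$ by $1-\rho_a$, where $\rho_a$ is the signed congestion. The matching dual update multiplies $z_a$ by $1+\rho_a$. This is the primal-dual affine scaling step \cite{MAR90}. We add $K\rho_a^4$ to the dual multiplier and use three facts about this term.

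\paragraph{It makes centering unnecessary.} Affine scaling shrinks the product $x_az_a$ by the factor $1-\rho_a^2$. Since $K\rho^4/2\geq\rho^2-1/(2K)$, the new term keeps every product above half of its initial value for $K$ iterations. We never need the products to be close to one another.

\paragraph{It penalizes congestion.} Once $|\rho_a|\geq 2K^{-1/3}$, the quartic term dominates, and the resistance of $a$ grows whichever way the flow crosses it. As a result, a step of energy much less than $K^{1/3}$ raises the effective $s$-$t$ resistance noticeably. This can happen in at most half of the steps.

\paragraph{It is cheap.} The quantity $z_a|\rho_a|$ is a voltage drop across one arc, so it is at most the $s$-$t$ voltage of the step. The total perturbation $K\sum_az_a\rho_a^4$ is thus at most $K\|\rho\|_3^3$ times that voltage. In the duality argument this costs only $O(K)$ units of flow over the whole run.

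\medskip
Duality also allows only $\tO(\sqrt{m/K^{1/3}})$ steps of energy $\Omega(K^{1/3})$ before the flow is within $K$ of optimal. Equating this count with $K$ gives the exponent $3/7$.

Several ingredients are borrowed. Effective resistance as a potential function comes from \cite{CKMST11}. Perturbing an interior-point method to raise that potential, and paying for it with augmenting paths, is the idea of \cite{Mad13}. The $\ell_3$-norm of the congestion plays a similar role in \cite{CMSV17,Mad16}. Augmenting by electrical $s$-$t$ flows, and comparing the drop on an arc with the $s$-$t$ voltage, follow \cite{Mad16}. Ene and Vladu \cite{EV19} use a single reweighting rule with an energy argument for approximate $\ell_\infty$ regression. To our knowledge, the quartic update and the resulting analysis without centrality are new.

\subsection{Organization}

Section~\ref{sec:prelim} collects the facts on electrical flows that we use. Section~\ref{sec:outline} derives Theorem~\ref{thm:main} from a reduction, an approximation algorithm and a rounding procedure. The reduction is in Section~\ref{sec:reduction}, the algorithm and its analysis are in Sections~\ref{sec:algorithm} and~\ref{sec:count}, and the rounding is in Section~\ref{sec:rounding}. Appendix~\ref{app:error} bounds the effect of solver error.

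\section{Preliminaries}\label{sec:prelim}

\subsection{Flows and Residual Capacities}

Let $G=(V,E)$ be a directed graph with $m\geq2$ arcs, possibly parallel, and no loops. We assume that it is connected when directions are ignored. A \emph{flow} is a vector $f\in\mathbb R^E$ that is conserved at every vertex other than $s$ and $t$. Its \emph{value} $\val(f)$ is the net outflow of $s$, and a \emph{unit flow} has value $1$. A flow is \emph{feasible} if $0\le f_e\le 1$ for all $e$. We write $F^*$ for the maximum value of a feasible flow.

Let $A$ be the set of $2m$ \emph{residual arcs}, consisting of each $e\in E$ and its reversal $\bar e$. We extend every flow to $A$ by $f_{\bar e}=-f_e$. Sums over $a$ always range over $A$. The \emph{residual capacities} of a feasible flow $f$ are
\[
x_e=1-f_e,\qquad x_{\bar e}=f_e .
\]
Adding a flow $h$ to $f$ replaces $x_a$ by $x_a-h_a$ for every $a\in A$.

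\subsection{Electrical Flows}

Given positive \emph{resistances} $r\in\mathbb R^A$, put $\langle g,h\rangle_r=\sum_ar_ag_ah_a$. The \emph{energy} of a flow $g$ is $\|g\|_r^2=\langle g,g\rangle_r$. This is the usual energy in the undirected network where each $e$ is replaced by resistors $r_e$ and $r_{\bar e}$ in series. The \emph{electrical flow} $\hat u$ is the unit flow of least energy, and $R=\|\hat u\|_r^2$ is the \emph{effective resistance}. We use three standard properties.

First, by minimality, $\hat u$ is orthogonal to all flows of value zero. Hence, for every flow $h$,
\begin{equation}\label{eq:orth}
\langle \hat u,h\rangle_r=R\val(h).
\end{equation}
Second, \eqref{eq:orth} shows that the residual arcs with $\hat u_a>0$ contain no directed cycle. Each of them therefore lies on an $s$-$t$ path of such arcs. Taking $h$ to be the unit flow along that path gives
\begin{equation}\label{eq:drop}
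r_a|\hat u_a|\le R\qquad\text{for all }a\in A.
\end{equation}
Third, let $r'$ be other resistances, with electrical flow $\hat u'$ and effective resistance $R'$. By \eqref{eq:orth} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:change}
R^2=\langle \hat u,\hat u'\rangle_r^2\le R'\sum_a r_a\hat u_a^2\cdot\frac{r_a}{r'_a}.
\end{equation}

\subsection{Laplacian Solvers}

Nearly-linear-time Laplacian solvers originate with Spielman and Teng \cite{ST04}. The following version is convenient because it returns a flow.

\begin{theorem}[{Kelner et al.\ \cite[Theorem 3.2]{KOSZ13}}]\label{thm:solver}
Given a connected undirected graph with $m$ edges, positive resistances, vertices $s\neq t$ and $0<\varepsilon\le\frac12$, a randomized algorithm computes in $\tO(m\log\varepsilon^{-1})$ time a unit $s$-$t$ flow whose expected energy is at most $1+\varepsilon$ times the minimum.
\end{theorem}

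Call a unit flow $u$ \emph{accurate} for $r$ if $\|u\|_r^2\le(1+m^{-12})R$. Fix any constant $c$ and take $\varepsilon=m^{-12-c}$. By Markov's inequality, the solver then returns an accurate flow with probability at least $1-m^{-c}$, in $\tO(m)$ time. Accurate flows satisfy \eqref{eq:orth}--\eqref{eq:change} up to a small error. The routine check of the next lemma is in Appendix~\ref{app:error}.

\begin{lemma}\label{lem:elec}
Suppose that $\frac12\le r_a\le m^3$ for all $a$. Then $1/m\le R\le 2m^4$, and every accurate flow $u$ has the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] $\langle u,h\rangle_r\ge R(\val(h)-1)$ for every flow $h$ with $\|h\|_\infty\le1$.
\item[(b)] $r_a|u_a|\le 2R$ for all $a$.
\item[(c)] If $r'\ge r/3$, then $\displaystyle \frac R{R'}\le\sum_a\frac{r_au_a^2}{\|u\|_r^2}\cdot\frac{r_a}{r'_a}+\frac1m$.
\end{enumerate}
\end{lemma}

\section{From Nearly Maximum Flows to Maximum Flows}\label{sec:outline}

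A graph is \emph{Eulerian} if it is connected and every vertex has equal in-degree and out-degree. In such a graph $f\equiv\frac12$ is a flow of value zero, which will be our starting point. The proof of Theorem~\ref{thm:main} has three parts. The first and last are standard, and the second is the core.

\begin{lemma}\label{lem:reduction}
Computing an integral maximum flow in a unit-capacity graph reduces in linear time to the same problem in an Eulerian graph with at most four times as many arcs.
\end{lemma}

\begin{theorem}\label{thm:core}
Let $G$ be Eulerian and let $K=\lceil 400\,m^{3/7}\ln m\rceil$. With at most $K$ calls to the solver and $O(Km)$ further time, one can compute a feasible flow in $G$. If all the calls return accurate flows, its value is at least $F^*-K$.
\end{theorem}

\begin{lemma}\label{lem:rounding}
A feasible flow $f$ in an Eulerian graph can be turned in $O(m\log m)$ time into an integral feasible flow of value at least $\val(f)-2$.
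\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the three statements in order. Then augment along residual $s$-$t$ paths until none is left. With high probability there are at most $K+2$ augmentations, each taking $O(m)$ time, so the total time is $\tO(Km)=\tO(m^{10/7})$. After the flow is transferred to the input graph, the vertices reachable from $s$ in its residual graph form a minimum cut.
\end{proof}

\section{From Directed Graphs to Eulerian Graphs}\label{sec:reduction}

We prove Lemma~\ref{lem:reduction} by a variant of the known reduction from directed to undirected flow \cite{Lin09,Mad11}. Let $G_0$ be the input. Discard the vertices not reachable from $s$. If $t$ is among them, the zero flow is maximum. Otherwise, for each of the $m_0$ remaining arcs $(v,v')$, add the three arcs
\[
(v',s),\qquad(s,t),\qquad(t,v),
\]
and then delete all loops. Each arc forms a closed walk with its three companions, so the resulting graph $G$ is Eulerian. Its maximum flow value is at least $F^*(G_0)+m_0$.

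Given an integral maximum flow in $G$, decompose it in linear time into cycles and arc-disjoint simple $s$-$t$ paths. No such path enters $s$ or leaves $t$. So each path either is one of the $m_0$ added arcs $(s,t)$ or lies in $G_0$. At least $F^*(G_0)$ paths are of the second kind, and they form a maximum flow in $G_0$. \qed

\section{The Algorithm}\label{sec:algorithm}

This section and the next prove Theorem~\ref{thm:core}. The algorithm maintains a flow $f$, with residual capacities $x$, and a positive vector $z\in\mathbb R^A$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
Start with $f\equiv\frac12$ and $z\equiv2$. Repeat the following $K$ times, then return $f$.
\begin{enumerate}\itemsep1pt
\item Set $r_a=z_a/x_a$ for all $a$. If some $r_a$ exceeds $m^3$, return $f$ at once.
\item Call the solver with resistances $r$ to get a unit flow $u$.
\item Choose $\delta>0$ so that the \emph{congestions} $\rho_a=\delta u_a/x_a$ satisfy $\sum_a|\rho_a|^3=\frac18$.
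\item Set $f\leftarrow f+\delta u$, and $z_a\leftarrow(1+\rho_a+K\rho_a^4)\,z_a$ for all $a$.
\end{enumerate}
\end{minipage}}
\end{center}

Primes will denote values after an iteration. By construction,
\begin{equation}\label{eq:step}
|\rho_a|\le\tfrac12,\qquad x_a'=(1-\rho_a)\,x_a,\qquad z'_a=(1+\rho_a+K\rho_a^4)\,z_a .
\end{equation}
So $x$ and $z$ stay positive. In particular $f$ stays feasible and $x_a\le1$. The running time is as claimed, and it remains to bound the \emph{deficit} $D=F^*-\val(f)$. The deficit is at most $m$ initially and falls by $\delta$ in each iteration. From now on we assume that every $u$ is accurate.

\subsection{The Weights Stay Large}

The \emph{weight} of $a$ is $w_a=x_az_a$. All weights are initially $1$.

\begin{lemma}\label{lem:weights}
At all times, $w_a\ge\frac12$ for every $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, an iteration multiplies $w_a$ by
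\[
1-\rho_a^2+(1-\rho_a)K\rho_a^4\ \ge\ 1-\rho_a^2+\frac K2\rho_a^4\ =\ 1-\frac1{2K}+\frac{(K\rho_a^2-1)^2}{2K}.
\]
There are at most $K$ iterations, and $(1-\frac1{2K})^K\ge\frac12$.
\end{proof}

It follows that $r_a=w_a/x_a^2\ge\frac12$. Because of the test in line~1, Lemma~\ref{lem:elec} therefore applies to every solver call.

\subsection{Voltage Bounds the Deficit}

The \emph{voltage} of an iteration is $\eta=\delta R$. Let $U$ be the sum of the voltages of the iterations completed so far. The next lemma is a form of weak duality.

\begin{lemma}\label{lem:duality}
Whenever $D>K$, we have $UD\le 8m$, and $z_a/x_a\le m^3$ for all $a$.
\end{lemma}

\begin{proof}
An iteration adds two terms to $z_a$. The first is $z_a\rho_a=\delta r_au_a$, which is at most $2\eta$ in absolute value by Lemma~\ref{lem:elec}(b). The second is $Kz_a\rho_a^4$, and
\[
\sum_aKz_a\rho_a^4\ \le\ 2\eta K\sum_a|\rho_a|^3\ =\ K\eta/4 .
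\]
Indexing the completed iterations by $j$, we can thus write
\begin{equation}\label{eq:z}
z_a=2+\sum_j\delta^{(j)}r_a^{(j)}u_a^{(j)}+p_a,\qquad\text{where }p_a\ge0\text{ and }\sum_ap_a\le KU/4 .
\end{equation}
Also $w'_a=(1-\rho_a^2)w_a+x'_a\,Kz_a\rho_a^4\le w_a+Kz_a\rho_a^4$ in each iteration, so $w_a\le1+p_a$.

Let $f^*$ be a maximum flow and put $h=f^*-f$. Then $\val(h)=D$, $|h_a|\le1$ and $h_a\le x_a$. Moreover $\sum_ah_a=0$, since $h_{\bar e}=-h_e$. Multiply \eqref{eq:z} by $h_a$, sum over $a$, and apply Lemma~\ref{lem:elec}(a) for each $j$. This gives
\[
U(D-1)-\frac{KU}4\ \le\ \sum_az_ah_a\ \le\ \sum_aw_a\ \le\ 2m+\frac{KU}4 .
\]
Hence $U(D-1-K/2)\le2m$. Since $D>K\ge100$, we have $D-1-K/2\ge D/4$, and so $UD\le8m$.

In particular $KU\le 8m$, and \eqref{eq:z} gives $z_a\le2+2U+KU/4\le 3m$, because $m\ge D>100$. Therefore $z_a/x_a=z_a^2/w_a\le18m^2\le m^3$.
\end{proof}

\section{Bounding the Number of Iterations}\label{sec:count}

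Suppose, for a contradiction, that the returned flow has deficit greater than $K$. Then $100\le K<D\le m$ throughout the run. By Lemma~\ref{lem:duality}, all resistances stay at most $m^3$, including those after the last iteration. So all $K$ iterations are executed, and $R$ always lies in $[1/m,\,2m^4]$.

The \emph{energy} of an iteration is that of the flow it adds:
\begin{equation}\label{eq:energy}
\En=\|\delta u\|_r^2=\sum_aw_a\rho_a^2 .
\end{equation}
Call an iteration \emph{short} if $\En<K^{1/3}/400$, and \emph{long} otherwise. We show that each kind accounts for fewer than half of the iterations.

\subsection{Short Iterations Raise the Effective Resistance}

\begin{lemma}\label{lem:short}
Fewer than $K/2$ iterations are short.
\end{lemma}

\begin{proof}
Put $\tau=K^{-1/3}$. We claim that in every iteration, and for every $a$,
\begin{equation}\label{eq:ratio}
\frac{r_a}{r'_a}=\frac{1-\rho_a}{1+\rho_a+K\rho_a^4}\ \le\ 1-|\rho_a|+10\tau .
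\end{equation}
Write $\sigma=|\rho_a|\le\frac12$. If $\sigma\ge2\tau$, then $K\sigma^4\ge8\sigma$, and the ratio is at most $\frac{1+\sigma}{1+7\sigma}\le1-\sigma$. If $\sigma<2\tau$, it is at most $\frac{1+\sigma}{1-\sigma}\le1+4\sigma\le1-\sigma+10\tau$. This proves \eqref{eq:ratio}.

In both cases the ratio is at most $3$, so Lemma~\ref{lem:elec}(c) applies. Its coefficients $r_au_a^2/\|u\|_r^2=w_a\rho_a^2/\En$ sum to one. Using \eqref{eq:ratio}, and then $w_a\ge\frac12$, $\sum_a|\rho_a|^3=\frac18$ and $1/m\le\tau$, we get
\[
\ln\frac{R'}R\ \ge\ 1-\frac R{R'}\ \ge\ \frac{\sum_aw_a|\rho_a|^3}{\En}-10\tau-\frac1m\ \ge\ \frac1{16\En}-11\tau .
\]
So no iteration lowers $\ln R$ by more than $11\tau$, and a short one raises it by at least $25\tau-11\tau=14\tau$. If at least half of the iterations were short, $\ln R$ would rise in total by at least
\[
\tfrac32\tau K=\tfrac32K^{2/3}\ge 80\,m^{2/7}.
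\]
But it can rise by at most $\ln(2m^5)\le6\ln m\le21\,m^{2/7}$.
\end{proof}

\subsection{Long Iterations Raise the Voltage or Lower the Deficit}

\begin{lemma}\label{lem:long}
Fewer than $K/2$ iterations are long.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:duality}, $(1+U)D\le9m$ at all times. The ratio $Q=(1+U)/D$ therefore stays in $[1/m,\,9m]$, and it never decreases. Since $u$ is accurate, $\En\le2\delta^2R=2\eta\delta$. So a long iteration, with $U$ and $D$ taken at its start, satisfies
\[
\frac{\eta}{1+U}\cdot\frac{\delta}{D}\ \ge\ \frac{\En}{18m}\ \ge\ \frac{K^{1/3}}{7200\,m}\ \ge\ \gamma^2,
\qquad\text{where }\gamma=\frac{K^{1/6}}{85\sqrt m}\le1 .
\]
One of the two factors on the left is at least $\gamma$. As $U'=U+\eta$ and $D'=D-\delta$, in either case $Q'\ge(1+\gamma)Q\ge e^{\gamma/2}Q$. The number of long iterations is thus at most
\[
\frac{2\ln(9m^2)}{\gamma}\ \le\ \frac{510\sqrt m\,\ln m}{K^{1/6}}\ <\ \frac K2 .
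\]
The last inequality holds because $K^{7/6}\ge400^{7/6}\sqrt m\,\ln m>1020\sqrt m\,\ln m$.
\end{proof}

Each of the $K$ iterations is short or long, so the two lemmas contradict each other. This proves Theorem~\ref{thm:core}. \qed

\section{Rounding Fractional Flows}\label{sec:rounding}

We prove Lemma~\ref{lem:rounding} by the bit-by-bit method of Cohen \cite{Coh95}. Identify $s$ with $t$. Flows become circulations, and the value remains a linear function of the arc flows, with coefficients in $\{0,\pm1\}$.

\paragraph{Making the flow dyadic.} Replace each $f_e$ by $(1-\frac1m)f_e+\frac1{2m}$. The result is a flow because $G$ is Eulerian. Its entries lie in $[\frac1{2m},1-\frac1{2m}]$, and the value has dropped by at most $1$.

Let $k=\lceil\log_2(2m^2)\rceil$ and fix a spanning tree. Round the flow on each non-tree arc down to a multiple of $2^{-k}$. Then recompute the tree arcs from conservation, starting at the leaves, so that they too carry multiples of $2^{-k}$. This amounts to pushing less than $2^{-k}$ around each of at most $m$ fundamental cycles. Every entry therefore moves by at most $\frac1{2m}$. The flow stays feasible, and its value again drops by at most $1$.

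\paragraph{Clearing the bits.} For $j=k,k-1,\dots,1$, suppose that all entries are multiples of $2^{-j}$. By conservation, the arcs that carry odd multiples have even degree at every vertex, where directions are ignored and loops count twice. Split them into edge-disjoint cycles in $O(m)$ time. Push $2^{-j}$ around each cycle, in a direction that does not lower the value. An odd multiple of $2^{-j}$ in $[0,1]$ is at distance at least $2^{-j}$ from both $0$ and $1$, so the flow stays feasible. All entries are now multiples of $2^{-(j-1)}$. After the round $j=1$ the flow is integral. \qed

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{BCK24} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, M.~Probst Gutenberg, and S.~Sachdeva. Almost-linear time algorithms for decremental graphs: Min-cost flow and more via duality. In \emph{FOCS}, 2024.

\bibitem{CKLPPS22} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022. arXiv:2203.00671.

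\bibitem{CKMST11} P.~Christiano, J.~A. Kelner, A.~M\k{a}dry, D.~A. Spielman, and S.-H. Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. In \emph{STOC}, 2011. arXiv:1010.2921.

\bibitem{Coh95} E.~Cohen. Approximate max-flow on small depth networks. \emph{SIAM J. Comput.}, 24(3), 1995.

\bibitem{CMSV17} M.~B. Cohen, A.~M\k{a}dry, P.~Sankowski, and A.~Vladu. Negative-weight shortest paths and unit capacity minimum cost flow in $\tO(m^{10/7}\log W)$ time. In \emph{SODA}, 2017. arXiv:1605.01717.

\bibitem{DS08} S.~I. Daitch and D.~A. Spielman. Faster approximate lossy generalized flow via interior point algorithms. In \emph{STOC}, 2008.

\bibitem{EMPS16} A.~Ene, G.~Miller, J.~Pachocki, and A.~Sidford. Routing under balance. In \emph{STOC}, 2016.

\bibitem{EV19} A.~Ene and A.~Vladu. Improved convergence for $\ell_\infty$ and $\ell_1$ regression via iteratively reweighted least squares. In \emph{ICML}, 2019. arXiv:1902.06391.

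\bibitem{ET75} S.~Even and R.~E. Tarjan. Network flow and testing graph connectivity. \emph{SIAM J. Comput.}, 4(4), 1975.

\bibitem{HK73} J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM J. Comput.}, 2(4), 1973.

\bibitem{Kar73} A.~V. Karzanov. On finding maximum flows in networks with special structure and some applications (in Russian). \emph{Matematicheskie Voprosy Upravleniya Proizvodstvom}, 5, 1973.

\bibitem{Kat20} T.~Kathuria. A potential reduction inspired algorithm for exact max flow in almost $\tO(m^{4/3})$ time. arXiv:2009.03260, 2020.

\bibitem{KOSZ13} J.~A. Kelner, L.~Orecchia, A.~Sidford, and Z.~A. Zhu. A simple, combinatorial algorithm for solving SDD systems in nearly-linear time. In \emph{STOC}, 2013. arXiv:1301.6628.

\bibitem{KMPS26} R.~Kyng, S.~Meierhans, M.~Probst Gutenberg, and A.~Sulser. A simpler and faster min-cost flow solver via min-ratio cycles from distance oracles. arXiv:2609.23852, 2026.

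\bibitem{KPSW19} R.~Kyng, R.~Peng, S.~Sachdeva, and D.~Wang. Flows in almost linear time via adaptive preconditioning. In \emph{STOC}, 2019.

\bibitem{LW26} J.~Li and A.~Wice. Maximum flow without the outer IPM. arXiv:2608.17384, 2026.

\bibitem{Lin09} H.~Lin. Reducing directed max flow to undirected max flow. Manuscript, 2009.

\bibitem{LS20a} Y.~P. Liu and A.~Sidford. Faster energy maximization for faster maximum flow. In \emph{STOC}, 2020. arXiv:1910.14276.

\bibitem{LS20b} Y.~P. Liu and A.~Sidford. Faster divergence maximization for faster maximum flow. arXiv:2003.08929, 2020.

\bibitem{Mad11} A.~M\k{a}dry. \emph{From Graphs to Matrices, and Back: New Techniques for Graph Algorithms}. PhD thesis, MIT, 2011.

\bibitem{Mad13} A.~M\k{a}dry. Navigating central path with electrical flows: from flows to matchings, and back. In \emph{FOCS}, 2013. arXiv:1307.2205.

\bibitem{Mad16} A.~M\k{a}dry. Computing maximum flow with augmenting electrical flows. In \emph{FOCS}, 2016. arXiv:1608.06016.

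\bibitem{MAR90} R.~D.~C. Monteiro, I.~Adler, and M.~G.~C. Resende. A polynomial-time primal-dual affine scaling algorithm for linear and convex quadratic programming and its power series extension. \emph{Math. Oper. Res.}, 15(2), 1990.

\bibitem{ST04} D.~A. Spielman and S.-H. Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. In \emph{STOC}, 2004.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:elec}}\label{app:error}

A unit flow along a simple undirected $s$-$t$ path has energy at most $2m\cdot m^3$, so $R\le2m^4$. Since $\hat u$ has value $1$, we have $\sum_a|\hat u_a|\ge2$. By Cauchy--Schwarz, $R\ge\frac12\sum_a\hat u_a^2\ge1/m$.

Let $d=u-\hat u$. This flow has value zero, so it is orthogonal to $\hat u$, and $\|d\|_r^2=\|u\|_r^2-R$. Together with $R\geq 1/m$, this gives
\[
\|d\|_r\le m^{-6}\sqrt R\le m^{-5}R .
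\]

(a) We have $\|h\|_r\le\sqrt{2m^4}$, so $|\langle d,h\rangle_r|\le R$. Combine this with \eqref{eq:orth}.

(b) We have $r_a|d_a|\le\sqrt{r_a}\,\|d\|_r\le R$. Combine this with \eqref{eq:drop}.

(c) Put $\lambda_a=r_a/r'_a\le3$, and let $S=\sum_ar_au_a^2\lambda_a/\|u\|_r^2\le3$. By Cauchy--Schwarz,
\[
\sum_ar_a|u_a^2-\hat u_a^2|\ \le\ \|d\|_r\,\|u+\hat u\|_r\ \le\ 3m^{-6}R .
\]
Hence \eqref{eq:change} yields
\[
\frac R{R'}\ \le\ \frac1R\sum_ar_a\hat u_a^2\lambda_a\ \le\ \frac{\|u\|_r^2}{R}\,S+9m^{-6}\ \le\ S+3m^{-12}+9m^{-6}\ \le\ S+\frac1m ,
\]
where the last step uses $m\ge2$. \qed

\end{document}
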